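\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Dbar}{\overline{\mathbb{D}}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ga}{\alpha}
\newcommand{\gep}{\varepsilon}
\renewcommand{\hat}{\widehat}

\begin{document}

\title[Renewal convergence rates: a short proof]
{A short proof of Giacomin's theorem on renewal convergence rates
for homogeneous pinning models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The localized phase of a homogeneous pinning model is described by a renewal
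process whose inter-arrival law is an exponential tilt of a law with regularly
varying tail. Giacomin proved that, when the tilt is below a positive
threshold, the renewal function converges at the exponential rate given by the
tilt, and he obtained the sharp asymptotics under a local assumption. We give
a short and self-contained proof of both statements. The positivity of the
threshold follows from a winding number bound, with one argument for all tail
exponents. The sharp asymptotics follow by differentiating a generating
function, without Banach algebra methods. The proof also yields a formula for
the threshold.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{sec:intro}

\subsection{Set--up and notation}

Let $K(\cdot)$ be a probability on $\N=\{1,2,\ldots\}$ which is aperiodic,
that is $\gcd\{n: K(n)>0\}=1$. Suppose that
\begin{equation}
\label{eq:weak}
\Kbar(N)\,:=\,\sum_{n>N}K(n)\stackrel{N\to\infty}{\sim}\frac{L(N)}{\ga N^{\ga}},
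\end{equation}
where $\ga>0$ and $L(\cdot)$ is slowly varying. For the sharp estimates we
make the stronger assumption
\begin{equation}
\label{eq:strong}
K(n)\stackrel{n\to\infty}{\sim}\frac{L(n)}{n^{1+\ga}}.
\end{equation}
The proofs use two basic properties of slow variation \cite[Ch.~1]{BGT}. As
$t\to\infty$, we have $L(ct)/L(t)\to1$ uniformly for $c$ in compact subsets of
$(0,\infty)$, and $\log L(t)=o(\log t)$.

For a sequence $f$ we write $\hat f(z):=\sum_{n\ge0}f(n)z^n$, and $\D$ denotes
the open unit disc. For $b>0$ set
\begin{equation}
K_b(n)\,:=\,c(b)K(n)e^{-bn},\qquad c(b)\,:=\,1/\hat K(e^{-b}).
\end{equation}
Let $u_b(n)$ be the probability that the renewal process started at $0$, with
inter-arrival law $K_b(\cdot)$, visits $n$. The renewal equation reads
\begin{equation}
\label{eq:ren}
\hat{u_b}(z)\,=\,\frac1{1-\hat{K_b}(z)},\qquad |z|<1.
\end{equation}

\subsection{The speed of convergence in the Renewal Theorem}

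By the Renewal Theorem, $u_b(n)$ tends to $u_b(\infty):=1/\sum_n nK_b(n)$. It
is classical that the convergence is exponentially fast \cite{Kendall}. The
rate, however, need not be the decay rate $b$ of $K_b(\cdot)$, because
solutions of $\hat{K_b}(z)=1$ other than $z=1$ produce further poles in
\eqref{eq:ren}. We therefore introduce
\begin{equation}
B\,:=\,\big\{b>0:\ \hat{K_b}(z)=1\text{ for some $z$ with }1<|z|\le e^b\big\},
\qquad b_0\,:=\,\inf B,
\end{equation}
with $\inf\emptyset=\infty$.

\subsection{Main result}

The following is \cite[Theorem~1.1]{G}.

\begin{theorem}[Giacomin]
\label{th:main}
\leavevmode
\begin{enumerate}
\item Assume \eqref{eq:weak}. Then $b_0\in(0,\infty]$. For every $b>0$
\begin{equation}
\label{eq:rate}
\limsup_{n\to\infty}\frac1n\log|u_b(n)-u_b(\infty)|\,\ge\,-b,
\end{equation}
and equality holds if $b\le b_0$.
\item Assume \eqref{eq:strong}. Then for every $b\in(0,b_0)$
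\begin{equation}
\label{eq:sharp}
u_b(n)-u_b(\infty)\stackrel{n\to\infty}{\sim}\frac{K_b(n)}{(c(b)-1)^2},
\end{equation}
and in particular $n^{-1}\log(u_b(n)-u_b(\infty))\to-b$.
\end{enumerate}
\end{theorem}

The only earlier proof of the full statement that we know is the one in
\cite{G}. It has two substantial steps, and we replace both.

The first step is $b_0>0$. In \cite{G} this is obtained by estimating
$\sum_nK(n)e^{-\delta n}\sin(\theta n)$ as $(\delta,\theta)\to(0,0)$. There
are five cases, depending on $\ga$, on the finiteness of the mean and on the
limit of $\delta/\theta$. We keep Giacomin's idea of looking at the sign of an
imaginary part, but we count solutions by a winding number, so that only
$\delta=0$ matters. The sign is then given by the convergence of a conditional
law to a Pareto law, in the same way for every $\ga>0$. Much more precise
results on characteristic functions near the origin are classical
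\cite{Pitman}, but we do not need them.

The second step is \eqref{eq:sharp}, which \cite{G} derives from the theorem
of Chover, Ney and Wainger \cite{CNW} on analytic functions of probability
measures. We prove the required special case directly, from the identity
$(1/f)'=-f'/f^2$. Differentiating a generating function to estimate its
coefficients is a known device in this subject; see \cite{CNW,EO} for the
general theory.

The factorization \eqref{eq:fact} below and the argument for the inequality
\eqref{eq:rate} are adapted from \cite{G}. Part~(1) is proved in
Section~\ref{sec:radius} and part~(2) in Section~\ref{sec:sharp}.
Section~\ref{sec:examples} contains two examples, which are not needed for the
theorem.

\subsection{Pinning models and the correlation length}

The $K_b(\cdot)$-renewal is the infinite volume limit of the homogeneous
pinning model with reward $\beta=\log c(b)$, and $b$ is its free energy
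\cite[Ch.~2]{Gbook}. The two-point correlation function is proportional to
$u_b(n)-u_b(\infty)$. Theorem~\ref{th:main} thus says that, near criticality,
the correlation length is the inverse of the free energy. Upper bounds on the
correlation length, valid also with disorder, were obtained by coupling in
\cite{T}. A solvable class in which the rate is identified for every $b>0$ is
studied in \cite{EN}.

Our proof determines $b_0$ in terms of
\begin{equation}
\label{eq:pstar}
p_*\,:=\,\sup\Big(\{0\}\cup
\big(\R\cap\{\hat K(e^{i\theta}):\,0<\theta<2\pi\}\big)\Big).
\end{equation}
Namely, $b\le b_0$ if and only if $e^{-\beta}\ge p_*$
(Proposition~\ref{th:b0}). For a special family of laws, the curve
$\theta\mapsto\hat K(e^{i\theta})$ also governs the complex zeros of the
partition function \cite{GG}.

\section{The radius of convergence}
\label{sec:radius}

In this section we assume only \eqref{eq:weak}. Given $b>0$ we write
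\begin{equation}
r\,:=\,e^{-b},\qquad p\,:=\,\hat K(r)\,=\,1/c(b),\qquad\text{so that}\quad
\hat{K_b}(z)\,=\,\hat K(rz)/p.
\end{equation}
Note that $b\mapsto p$ is a decreasing bijection from $(0,\infty)$ to $(0,1)$.
For $t\in(0,1]$ we have
\begin{equation}
\label{eq:aper}
\Re\,\hat K(w)\,<\,\hat K(t)\qquad\text{if }|w|\le t\text{ and }w\ne t.
\end{equation}
Indeed, equality would force $w^n=t^n$ whenever $K(n)>0$, hence $w=t$ by
aperiodicity. By \eqref{eq:aper} with $t=r$, we have $b\in B$ if and only if
$\hat K(w)=p$ has a solution $w\neq r$ in $\Dbar$.

\begin{proposition}
\label{th:b0}
We have $p_*<1$ and $\hat K(e^{-b_0})=p_*$, where $e^{-\infty}:=0$. In
particular $b_0>0$.
\end{proposition}

The proof rests on the following observation.

\begin{lemma}
\label{th:sine}
There is $\theta_0\in(0,\pi)$ such that $\Im\,\hat K(e^{i\theta})>0$ for
$0<\theta<\theta_0$.
\end{lemma}

\begin{proof}
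Since $x^{-1-\ga}$ is decreasing, each positive arch of $x^{-1-\ga}\sin x$
outweighs the negative arch that follows it. Hence
$\int_0^\infty x^{-1-\ga}\sin x\dd x\in(0,\infty]$, and we can fix
$\gep\in(0,\pi)$ with $\int_\gep^\infty x^{-1-\ga}\sin x\dd x>0$.

Let $T$ have law $K(\cdot)$. By \eqref{eq:weak},
$\bP(\theta T>x\mid\theta T>\gep)\to(\gep/x)^\ga$ as $\theta\searrow0$, for
every $x\ge\gep$. This is a convergence in law and the sine is bounded and
continuous, so
\begin{equation}
\lim_{\theta\searrow0}\bE\big[\sin(\theta T)\,\big|\,\theta T>\gep\big]
\,=\,\ga\gep^\ga\int_\gep^\infty\frac{\sin x}{x^{1+\ga}}\dd x\,>\,0.
\end{equation}
On the event $\{\theta T\le\gep\}$ we have $\sin(\theta T)\ge0$. Therefore
$\Im\,\hat K(e^{i\theta})=\bE[\sin(\theta T)]>0$ for small $\theta>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{th:b0}]
By Lemma~\ref{th:sine} and complex conjugation, the real values in
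\eqref{eq:pstar} come from $\theta\in[\theta_0,2\pi-\theta_0]$. On this
compact interval $\Re\,\hat K(e^{i\theta})<1$ by \eqref{eq:aper}. Hence
$p_*<1$.

Let $b$ be such that $p>p_*$. The closed curve
$\theta\mapsto\hat K(e^{i\theta})-p$, $\theta\in[0,2\pi]$, starts and ends at
$1-p>0$, and in between it avoids $[0,\infty)$. Its continuous argument,
started at $0$, therefore takes no value in $2\pi\Z$ for $0<\theta<2\pi$, and
so it ends in $[-2\pi,2\pi]$. In other words, the curve winds at most once
around $0$. Since $\hat K$ is uniformly continuous on $\Dbar$, the curves
$\theta\mapsto\hat K(te^{i\theta})-p$ have the same winding number for all
$t<1$ close to $1$. By the argument principle, $\hat K-p$ has at most one zero
in $\D$. This zero is $r$, and there is none on the unit circle, so
$b\notin B$. This proves $\hat K(e^{-b_0})\le p_*$.

Conversely, a positive real value $\hat K(e^{i\theta})$ with $0<\theta<2\pi$
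equals $\hat K(e^{-b})$ for some $b>0$, and this $b$ belongs to $B$. Hence
$p_*\le\hat K(e^{-b_0})$.
\end{proof}

To pass to the renewal function, we divide out the zero at $r$. Expanding
$(w^m-r^m)/(w-r)$ gives, for $w\in\Dbar$,
\begin{equation}
\label{eq:fact}
\hat K(w)-p\,=\,(w-r)\,\hat a(w),\qquad
a(n)\,:=\,\sum_{j\ge0}K(n+1+j)\,r^j\quad(n\ge0).
\end{equation}
The sequence $a$ is positive and summable, with $\hat a(1)=(1-p)/(1-r)$. Since
$a(n)\ge K(n+1)$ and $\Kbar(\cdot)$ does not decay exponentially, $\hat a$ has
radius of convergence $1$. Since $\hat a(r)>0$, \eqref{eq:aper} shows that
$\hat a(w)\neq0$ for $|w|\le r$. Moreover, $\hat a$ has a zero in $\Dbar$ if
and only if $b\in B$.

Define the sequence $v$ by $\hat v=1/\hat a$, and let $\rho>r$ be the radius
of convergence of $\hat v$. By \eqref{eq:ren} and \eqref{eq:fact} we have
$(1-z)\hat{u_b}(z)=(p/r)\,\hat v(rz)$. Hence, for $n\ge1$,
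\begin{equation}
\label{eq:uv}
u_b(n)-u_b(n-1)\,=\,p\,r^{n-1}v(n),\qquad
u_b(n)-u_b(\infty)\,=\,-p\,r^n\sum_{j\ge0}v(n+1+j)\,r^j.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:main}(1)]
We already know that $b_0>0$. The two identities in \eqref{eq:uv} give,
respectively, the lower and the upper bound in
\begin{equation}
\limsup_{n\to\infty}|u_b(n)-u_b(\infty)|^{1/n}\,=\,r/\rho.
\end{equation}
It remains to show that $\rho\le1$, with equality if $b\le b_0$.

If $\rho>1$, then $\hat v\,\hat a=1$ on $\Dbar$. So $\hat v$ has no zero
there, and $1/\hat v$ continues $\hat a$ analytically to a larger disc. This
is impossible, so $\rho\le1$.

If $\rho<1$, then $\hat a$ has a zero $w_0$ with $r<|w_0|<1$. Choose
$s\in(r,|w_0|)$. The image of the annulus $\{s<|w|<1\}$ under $\hat K$ is open
and contains $\hat K(w_0)=\hat K(r)$. It thus contains $\hat K(r')$ for some
$r'\in(r,s)$. Then $-\log r'\in B$, and so $b>b_0$.
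\end{proof}

\section{Sharp estimates}
\label{sec:sharp}

By \eqref{eq:uv}, we need the asymptotic behavior of $v(n)$. The next lemma is
a special case of \cite[Theorem~1]{CNW}, and we prove it from scratch. Its
first step is an instance of Wiener's lemma, which we obtain by the dyadic
argument of Bernstein's theorem on absolutely convergent Fourier series
\cite[Ch.~VI]{Z}.

\begin{lemma}
\label{th:recip}
Let $(a(n))_{n\ge0}$ be a positive sequence with
$a(n)\sim \kappa L(n)n^{-1-\ga}$, $\kappa>0$, such that $\hat a$ has no zero
in $\Dbar$. If $\hat v=1/\hat a$, then $v(n)\sim-a(n)/\hat a(1)^2$.
\end{lemma}

\begin{proof}
Let $q(m):=\sum_{i=0}^m v(i)v(m-i)$, so that $\hat q=1/\hat a^{\,2}$. The
identity $\hat v\,'=-\hat a\,'\,\hat q$ reads
\begin{equation}
\label{eq:der}
n\,v(n)\,=\,-\sum_{k=1}^n k\,a(k)\,q(n-k).
\end{equation}
Fix $0<\eta<\min(\ga,1/2)$, so that $k\,a(k)=O(k^{-\eta})$.

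\smallskip
\noindent\emph{Step 1: $v$ is summable.}
For $n\le N$, the right-hand side of \eqref{eq:der} is the $n$-th Taylor
coefficient of $-\hat q(w)\sum_{k\le N}k\,a(k)w^k$. Since $\hat q$ is bounded
in $\D$, Parseval's identity gives
\begin{equation}
\sum_{n\le N}n^2v(n)^2\,\le\,\sup_{\D}|\hat q\,|^2\sum_{k\le N}k^2a(k)^2
\,=\,O(N^{1-2\eta}).
\end{equation}
By the Cauchy--Schwarz inequality, $\sum_{N/2<n\le N}|v(n)|=O(N^{-\eta})$.
Summing over $N=2,4,8,\ldots$ we get $\|v\|_1<\infty$. Hence $q$ is summable
too, and $\sum_jq(j)=\hat a(1)^{-2}$.

\smallskip
\noindent\emph{Step 2: the asymptotics.}
Divide \eqref{eq:der} by $n\,a(n)$ and split the sum at $k=n/2$:
\begin{equation}
\label{eq:split}
-\frac{v(n)}{a(n)}\,=\,
\sum_{0\le j<n/2}\frac{(n-j)\,a(n-j)}{n\,a(n)}\,q(j)
\,+\,\frac1n\sum_{1\le k\le n/2}k\,a(k)\,\frac{q(n-k)}{a(n)}
\,=:\,S_n+R_n.
\end{equation}
By regular variation, $a(n-j)/a(n)\to1$ for each $j$, and there is $C$ such
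that $a(i)\le Ca(n)$ whenever $n/4\le i\le n$. So $S_n\to\hat a(1)^{-2}$ by
dominated convergence.

Set $M_n:=\max_{i\le n}|v(i)|/a(i)$. If $n/2\le m\le n$, every product
$v(i)v(m-i)$ in $q(m)$ has one of its two indices in $[n/4,n]$. Thus
$|q(m)|\le2C\|v\|_1M_n\,a(n)$, and
\begin{equation}
\label{eq:rest}
|R_n|\,\le\,2C\|v\|_1\,M_n\,\frac1n\sum_{k\le n}k\,a(k)\,=\,O(n^{-\eta})\,M_n.
\end{equation}
There are therefore $C'$ and $n_0$ such that $|v(n)|/a(n)\le C'+M_n/2$ for
$n\ge n_0$. As $M_n$ is nondecreasing, this gives
$M_n\le\max(M_{n_0},C'+M_n/2)$, so $M_n$ is bounded. Now \eqref{eq:rest} shows
that $R_n\to0$, and \eqref{eq:split} yields the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(2)]
Under \eqref{eq:strong} we have $K(n+1)/K(n)\to1$. In particular, for large
$n$, $K(n+j)/K(n)\le r^{-j/2}$ for all $j\ge0$. By dominated convergence, for
any sequence $x$ and any $\ell\in\R$,
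\begin{equation}
\label{eq:geom}
\frac{x(n)}{K(n)}\to\ell\quad\Longrightarrow\quad
\frac1{K(n)}\sum_{j\ge0}x(n+1+j)\,r^j\to\frac{\ell}{1-r}.
\end{equation}
With $x=K$ this gives $a(n)\sim K(n)/(1-r)$. Since $b<b_0$, we have
$b\notin B$, so $\hat a$ has no zero in $\Dbar$. Lemma~\ref{th:recip} and
$\hat a(1)=(1-p)/(1-r)$ then give $v(n)/K(n)\to-(1-r)/(1-p)^2$. Finally, by
\eqref{eq:uv} and \eqref{eq:geom} with $x=v$,
\begin{equation}
u_b(n)-u_b(\infty)\stackrel{n\to\infty}{\sim}\frac{p\,r^nK(n)}{(1-p)^2}
\,=\,\frac{K_b(n)}{(c(b)-1)^2}.
\end{equation}
This is \eqref{eq:sharp}, and the last assertion follows by taking logarithms.
\end{proof}

\section{Two examples}
\label{sec:examples}

\subsection{Computing the threshold}

Take $\hat K(w)=w(1-\sqrt{1-w})=w^2/(1+\sqrt{1-w})$, an example from
\cite[\S~4.2]{G}. For $w=e^{i\theta}$ with $0<\theta<\pi$, the argument of
$1+\sqrt{1-w}$ lies between $(\theta-\pi)/4$ and $0$. So $\hat K(w)$ has an
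argument in $(0,2\pi)$, and it is not a positive real number. Therefore
$p_*=\hat K(-1)=\sqrt2-1$. By Proposition~\ref{th:b0}, $b_0$ is the solution
of $c(b_0)=1+\sqrt2$. This gives $b_0\approx0.2484$, the value found in
\cite{G} by solving $\hat{K_b}(z)=1$ explicitly.

\subsection{Beyond the threshold}

Remark~1.2 in the arXiv version of \cite{G} leaves open whether
\eqref{eq:rate} is strict for every $b>b_0$. It need not be. Let $K'(\cdot)$
be any law satisfying \eqref{eq:strong}, and define $K(\cdot)$ by
\begin{equation}
\hat K(w)\,=\,\tfrac34\,w+\tfrac15\,w^{24}+\tfrac1{20}\,\hat{K'}(w).
\end{equation}
At $\theta=\pi/16$ we have
$\Im\,\hat K(e^{i\theta})\le\frac{3\pi}{64}-\frac15+\frac1{20}<0$. By
Lemma~\ref{th:sine}, $\hat K(e^{i\theta})$ is then real for some
$\theta\in(0,\pi/16)$, and its value there is at least
$\frac34\cos\theta-\frac14>0$. Thus $p_*>0$ and $b_0<\infty$.

On the other hand, if $p<1/2$ then $|\hat K(w)-p-\frac34w|<\frac34$ on the
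unit circle. By Rouch\'e's theorem, $r$ is then the only zero of $\hat K-p$ in
$\Dbar$. So $b\notin B$ for all large $b$. Section~\ref{sec:sharp} used only
$b\notin B$, and hence \eqref{eq:sharp} holds for all large $b$, as does
equality in \eqref{eq:rate}.

\end{document}
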